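# Neumann eigenvalues of Sobolev images and cusps: optimal Jacobian conditions, Weyl's law, and a universal spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gol'dshtein and Ukhlov bounded the first nonzero Neumann eigenvalue from below for weakly 2-quasiconformal images of regular domains, and for anisotropic Hölder cusps. We bound all eigenvalues under weaker hypotheses and prove Weyl's law. In dimensions $n\ge3$ we determine exactly which bounds on the rearranged Jacobian guarantee a spectral gap or a discrete spectrum. For the cusps we prove $\mu_1>9.8$ in every dimension and for all exponents, which is within one percent of the best universal constant. The sharp inequality $\mu_1\ge\pi^2$ holds in dimensions 2 and 3 and fails in high dimensions.

## 1. Introduction

For a domain $D\subset\mathbb R^n$, let $\mu_0\le\mu_1\le\cdots$ be the min–max values of the Neumann Laplacian, and let $N(\lambda)=\#\{k\ge0:\mu_k<\lambda\}$. Equivalently, $N(\lambda)$ is the supremum of the dimensions of subspaces of $C^\infty(D)\cap H^1(D)$ whose nonzero elements satisfy $\int|\nabla u|^2<\lambda\int u^2$. Let $B_{r,p}(D)$ be the best constant in $\inf_c\|u-c\|_r\le B\|\nabla u\|_p$. The decreasing rearrangement of $|f|$ is denoted by $f^*$.

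Let $\Omega$ be bounded and let $\varphi:\Omega\to\widetilde\Omega$ be a $W^{1,1}_{\rm loc}$ homeomorphism. Put
$$J=|\det D\varphi|,\qquad K=|D\varphi|^2/J\quad(K=0\text{ where }J=0).$$
We call $\varphi$ *admissible* if $D\varphi=0$ a.e. on $\{J=0\}$ and $\varphi$ maps null sets to null sets. The latter condition gives the change of variables formula; it is implicit in [GU1] and explicit in [GU2]. The map is *weakly 2-quasiconformal* if $K$ is bounded.

The cusps are the domains
$$H_g=\{x\in\mathbb R^n:0<x_n<1,\ 0<x_i<x_n^{\gamma_i}\text{ for }i<n\},\qquad\gamma_i\ge1 .$$
We put $\gamma=1+\sum\gamma_i$, and write $H_1$ when all $\gamma_i=1$.

### Known results

Theorem C of Gol'dshtein and Ukhlov [GU1] states that, for $r>2$,
$$\mu_1(\widetilde\Omega)^{-1}\le B_{r,2}(\Omega)^2\,\|K\|_\infty\|J\|_{r/(r-2)},\tag{1}$$
and that the spectrum is discrete if the right side is finite. Their Theorem A is the version for bounded $J$. For Lipschitz $\Omega$ and $n\ge3$, (1) requires $J\in L^{n/2}$.

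The first-eigenvalue estimate was extended to unbounded $K$ in Lebesgue spaces in [GU2]. Quasiconformal maps are treated in [GHPU], and a planar Orlicz version is in [M1]. The recent paper [M2] proves compactness of the embedding for $J\in L^\beta$, $\beta>n/2$. Netrusov and Safarov [NS] proved Weyl's law for Neumann eigenvalues on rough domains whose boundaries are locally graphs, including Hölder graphs of exponent greater than $1-1/n$.

Theorem B of [GU1] applies (1) to $H_g$. It was refined in [GU2] and by Garain, Pchelintsev and Ukhlov [GPU] to a bound of the form
$$\mu_1(H_g)^{-1}\le C(a,n,\gamma,r,s)\Big(\sum_i(a\gamma_i-1)^2+n-1+a^2\Big)B_{r,s}(H_1)^2 ,$$
with auxiliary parameters $a,r,s$. This bound depends on the dimension and involves a Sobolev–Poincaré constant whose value is unknown.

### New results

We consider two settings for an admissible map $\varphi$.

* **(I)** $n\ge3$, $\Omega$ is a bounded John domain (for example, Lipschitz), and $K\in L^s$ for some $s>1$. Put $d=n$ and $w=(\mathcal M(K^s1_\Omega))^{1/s}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Constants depend only on $\Omega$ and $s$.
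* **(II)** $n\ge2$, $B=B_{r,2}(\Omega)<\infty$ for some $2<r<\infty$, and $K$ is bounded. Put $d=2r/(r-2)$ and $w\equiv B^2\|K\|_\infty$. Constants depend only on $r$.

In both settings put
$$V=wJ,\qquad a(t)=t^{2/d}V^*(t)\quad(0<t<|\Omega|).$$
Setting (II) is that of (1), which now reads $\mu_1^{-1}\le\|V\|_{d/2}$.

**Theorem 1.** *In either setting there are $c,C>0$ such that the Neumann Laplacian on $\widetilde\Omega$ satisfies*
$$N(\lambda)\le1+C\int_0^{|\Omega|}\big(\lambda a(t)-c\big)_+^{d/2}\,\frac{dt}t\qquad(\lambda>0).\tag{2}$$
*Moreover:*

(a) *$\mu_1\ge c/\sup a$.*

(b) *$\inf\sigma_{\rm ess}\ge c/\limsup_{t\to0}a(t)$. In particular, the spectrum is discrete if $a(t)\to0$ as $t\to0$.*

(c) *$\sum_{k\ge1}\mu_k^{-q}\le C_q\int a(t)^q\,dt/t$ for every $q>d/2$.*

(d) *$\mu_k\ge c\,k^{2/d}/\|V\|_{d/2}$ for every $k\ge1$.*

(e) *If $d=n$ and $V\in L^{n/2}$, then $N(\lambda)\sim(2\pi)^{-n}|\mathbb B^n|\,|\widetilde\Omega|\,\lambda^{n/2}$ as $\lambda\to\infty$.*

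For example, let $\Omega$ be Lipschitz, $n\ge3$, $K\in L^\alpha$ and $J\in L^\beta$, with $1/\alpha+1/\beta\le2/n$. Taking $s=5/4$ and using the maximal theorem, we obtain Weyl's law and
$$\mu_k(\widetilde\Omega)\ge\frac{c\,k^{2/n}}{\|K\|_\alpha\|J\|_\beta}\qquad(k\ge1).$$
No assumption on $\partial\widetilde\Omega$ is made. The constants in Theorem 1 are not optimized. Its gain over (1) lies in the weaker hypotheses and the control of the whole spectrum. The next theorem shows that the conditions in (a)–(c) are optimal.

**Theorem 2.** *Let $n\ge3$, let $f:(0,1]\to[1,\infty)$ be nonincreasing, and put $b(t)=t^{2/n}f(t)$. Let $\mathcal C(f)$ be the class of bounded images of $(0,1)^n$ under admissible weakly 2-quasiconformal maps with $J^*=O(f)$.*

(a) *All domains in $\mathcal C(f)$ have $\mu_1>0$ if and only if $b$ is bounded.*

(b) *All of them have discrete spectrum if and only if $b(t)\to0$ as $t\to0$.*

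(c) *For $q>n/2$, all of them satisfy $\sum_{k\ge1}\mu_k^{-q}<\infty$ if and only if $\int_0^1b^q\,dt/t<\infty$.*

(d) *For $f(t)=(t\log(e/t))^{-2/n}$, some domain in $\mathcal C(f)$ satisfies*
$$\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{n/2}\log\lambda}>0.$$
*Thus $L^{n/2}$ in Theorem 1(e) cannot be replaced by any Lorentz space $L^{n/2,q}$ with $q>n/2$.*

For the cusps we use a different method, which gives explicit constants.

**Theorem 3.** *We have $\mu_1(H_1)=\pi^2$ for every $n\ge2$. Moreover:*

(a) *For every $n\ge2$ and all $\gamma_i\ge1$,*
$$\mu_1(H_g)\ge\pi^2e^{-1/150}>9.8 .$$

(b) *If $n=2$ or $3$, then $\mu_1(H_g)\ge\pi^2$, with equality only for $H_1$.*

(c) *If all $\gamma_i$ equal a fixed $\Gamma>1$, then $\mu_1(H_g)<\pi^2$ for all sufficiently large $n$.*

Hence $9.8<\inf_{n,g}\mu_1(H_g)<\pi^2=9.869\ldots$. We do not determine the first dimension in which (b) fails.

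## 2. Proof of Theorem 1

We split off a Hardy-type term and apply a Cwikel–Lieb–Rozenblum (CLR) bound to the rest; compare [DFLNN] for Schrödinger operators. Counting bounds for weighted forms, and their use in proving asymptotics, go back to Birman, Solomyak and Rozenblum; see [BiS].

Put $r=2d/(d-2)$ and $\|f\|_{r,2}^2=\int_0^{|\Omega|}t^{-2/d}f^*(t)^2dt$. Recall that $\|f\|_r\le C\|f\|_{r,2}$. Define
$$\mathcal E[v]=\int_\Omega w^{-1}|\nabla v|^2\ \text{ in (I)},\qquad \mathcal E[v]=\|K\|_\infty^{-1}\int_\Omega|\nabla v|^2\ \text{ in (II)},$$
$$\mathcal Q[v]=\mathcal E[v]+|\Omega|^{-2/d}\int_\Omega w^{-1}v^2,\qquad\mathcal D=\{v\in W^{1,1}_{\rm loc}(\Omega):\mathcal E[v]<\infty\}.$$
We write $v_\Omega$ for the mean of $v$ over $\Omega$.

**Lemma 4.** *If $v\in\mathcal D$, then $v\in W^{1,1}(\Omega)$, $\mathcal Q[v]<\infty$, and*
$$\|w^{-1/2}(v-v_\Omega)\|_{r,2}^2\le C_0\,\mathcal E[v],\qquad\|w^{-1/2}v\|_{r,2}^2\le C_0\,\mathcal Q[v].\tag{3}$$

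*Proof.* Consider first setting (I). By the Coifman–Rochberg theorem [CR], for $0<\theta<s$ and every cube $Q$,
$$\Big(\frac1{|Q|}\int_Qw^\theta\Big)^{1/\theta}\le C_\theta\operatorname*{ess\,inf}_Qw.\tag{4}$$
In particular, $w$ is integrable and bounded away from zero on $\Omega$. So $\nabla v\in L^1(\Omega)$. On a John domain this implies $v\in L^1$ and
$$|v-v_\Omega|\le C\,I_1(|\nabla v|1_\Omega)\quad\text{a.e.},$$
where $I_1$ is the Riesz potential of order one [Re].

Let $1<p<n$ and $p^*=np/(n-p)$. By the Muckenhoupt–Wheeden theorem [MW], the operator $Tf=w^{-1/2}I_1(w^{1/2}f)$ maps $L^p$ to $L^{p^*}$, with norm controlled in terms of
$$\sup_Q\Big(\frac1{|Q|}\int_Qw^{-p^*/2}\Big)^{1/p^*}\Big(\frac1{|Q|}\int_Qw^{p'/2}\Big)^{1/p'}.$$
By (4), this supremum is bounded whenever $p'/2<s$, which holds for all $p$ in a neighbourhood of 2. Real interpolation gives $T:L^2\to L^{r,2}$. Taking $f=w^{-1/2}|\nabla v|1_\Omega$ proves the first inequality in (3).

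In setting (II) we use Maz'ya's truncation argument. Let $m$ be a median of $v$, let $f=(v-m)_\pm$, and put $f_j=\min((f-2^j)_+,2^j)$ for $j\in\mathbb Z$. Each $f_j$ vanishes on at least half of $\Omega$, so $\|f_j\|_r\le3B\|\nabla f_j\|_2$. Hence
$$\|f\|_{r,2}^2\le C\sum_j4^j|\{f>2^{j+1}\}|^{2/r}\le CB^2\sum_j\|\nabla f_j\|_2^2\le CB^2\|\nabla v\|_2^2 .$$
Since $|v_\Omega-m|\le|\Omega|^{-1/r}\|v-m\|_r$, the first inequality follows again.

In both settings $w_\Omega\le C\operatorname{ess\,inf}_\Omega w$. Also $|v_\Omega|^2\le w_\Omega\,(w^{-1}v^2)_\Omega$. Therefore
$$\|w^{-1/2}v_\Omega\|_{r,2}^2\le C|\Omega|^{-2/d}\int w^{-1}v^2,$$
which gives the second inequality. Finally, $\mathcal Q[v]<\infty$ by the first inequality and the boundedness of $w^{-1}$. ∎

We use the following abstract CLR theorem, due to Levin and Solomyak [LS], in the form given in [FLS, Theorem 2.1].

*Let $\mathcal Q$ be a Dirichlet form on $L^2(\nu)$ with $\mathcal Q[v]\ge S\|v\|^2_{L^r(\nu)}$, where $S>0$ and $r=2d/(d-2)>2$. Let $Z\ge0$. Then every subspace on which $\mathcal Q[v]-\int Zv^2d\nu$ is negative definite has dimension at most $e^{d/2-1}S^{-d/2}\int Z^{d/2}d\nu$.*

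Take the finite measure $d\nu=w^{-r/2}dx$ on $\Omega$. By (3), our form satisfies the Sobolev inequality, and it dominates a multiple of the squared $L^2(\nu)$ norm. The space $(\mathcal D,\mathcal Q)$ is complete, because $w\in L^1$ makes every Cauchy sequence converge in $W^{1,1}(\Omega)$. It contains $C_c^\infty(\Omega)$, and $\mathcal Q$ does not increase under $v\mapsto|v|$ or $v\mapsto\min(v,1)$. So $\mathcal Q$ is a Dirichlet form. Choosing $Z=Yw^{r/2-1}$ with $Y\ge0$, we obtain
$$\text{the negative index of }\ \mathcal Q[v]-\int Yw^{-1}v^2dx\ \text{ is at most }\ C\int Y^{d/2}dx.\tag{5}$$

**Proof of (2).** We prove a localized version. For a Borel set $G\subset\widetilde\Omega$, define $N_G(\lambda)$ as $N(\lambda)$ was defined, but with $\int_Gu^2$ in place of $\int u^2$. Put $V_G=V1_{\varphi^{-1}(G)}$. We show that (2) holds for $N_G$, with $V_G$ in place of $V$.

By Ryff's theorem [BeS, Ch. 2, §7], there is a measure-preserving map $\sigma:\Omega\to(0,|\Omega|)$ with $V_G=V_G^*\circ\sigma$ a.e. Put
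$$c=\frac1{2C_0},\qquad Y=(\lambda V_G-c\,\sigma^{-2/d})_+,\qquad I=\int_\Omega Y^{d/2}dx .$$
Then $I$ is exactly the integral in (2) for $V_G$. We may assume that it is finite.

Let $\mathcal L$ be a subspace as in the definition of $N_G(\lambda)$. Take $0\ne u\in\mathcal L$ and put $v=u\circ\varphi$. The chain rule gives $|\nabla v|^2\le KJ\,|\nabla u|^2\circ\varphi$, and $K\le w$ a.e. in setting (I). By change of variables and the Hardy–Littlewood rearrangement inequality,
$$\mathcal E[v]\le\int_{\widetilde\Omega}|\nabla u|^2<\lambda\int_\Omega V_Gw^{-1}v^2\le c\,\|w^{-1/2}v\|_{r,2}^2+\int_\Omega Yw^{-1}v^2.\tag{6}$$
With (3), this gives
$$\mathcal Q[v]<2\int\big(Y+|\Omega|^{-2/d}\big)w^{-1}v^2.$$
Hence $\dim\mathcal L\le C(1+I)$ by (5).

If $\dim\mathcal L\ge2$, we can choose $u\ne0$ with $v_\Omega=0$. Then (6), (3) and Hölder's inequality give $\mathcal E[v]<(\frac12+CI^{2/d})\mathcal E[v]$. So $I$ is bounded below by a positive constant, and $\dim\mathcal L\le C'I$. This proves the localized version of (2).

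**Proof of (a)–(d).** The integral in (2) vanishes if $\lambda\sup a\le c$, and it is finite if $\lambda\limsup_{t\to0}a<c$. This gives (a) and (b). For (c), insert (2) into
$$\sum_{k\ge1}\mu_k^{-q}=q\int_0^\infty(N(\lambda)-1)_+\lambda^{-q-1}d\lambda$$
and integrate in $\lambda$ first. Discarding $c$ in the localized bound gives
$$N_G(\lambda)\le1+C\lambda^{d/2}\int_{\varphi^{-1}(G)}V^{d/2}.\tag{7}$$
With $G=\widetilde\Omega$, this yields (d), after decreasing $c$ if necessary.

**Proof of (e).** Since $w$ is bounded below, $|\widetilde\Omega|=\int J<\infty$. Let $P\subset\widetilde\Omega$ be a finite union of disjoint open cubes, let $G=\widetilde\Omega\setminus P$, and let $0<\varepsilon<1$. Write
$$\int|\nabla u|^2-\lambda\int u^2=\Big[(1-\varepsilon)\int|\nabla u|^2-\lambda\int_Pu^2\Big]+\Big[\varepsilon\int|\nabla u|^2-\lambda\int_Gu^2\Big].$$
The negative index is subadditive. Put $c_n=(2\pi)^{-n}|\mathbb B^n|$. Weyl's law for Neumann cubes and (7) give
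$$\limsup_{\lambda\to\infty}\lambda^{-n/2}N(\lambda)\le c_n|P|(1-\varepsilon)^{-n/2}+C\varepsilon^{-n/2}\int_{\varphi^{-1}(G)}V^{n/2}.$$
Dirichlet eigenfunctions of the cubes give $\liminf\lambda^{-n/2}N(\lambda)\ge c_n|P|$.

Let $P$ increase to $\widetilde\Omega$ up to a null set. On the preimage of a null set, $J=0$ and hence $V=0$ a.e. So the last integral tends to zero. Finally let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 2

Sufficiency in (a)–(c) follows from Theorem 1. For necessity we build domains of rooms-and-passages type (compare [HSS]). The main point is to parametrize each room with bounded $K$ and with a Jacobian of the smallest possible order.

**Lemma 5.** *Let $n\ge3$ and $L\ge4$. Put*
$$D=(-2,2)^{n-1}\times(-2,0),\qquad\mathcal F_L=\{y:0\le y_n<L-1,\ |y'|_\infty<1+y_n\}.$$
*There is a locally bi-Lipschitz homeomorphism $D\to D\cup\mathcal F_L$ which is the identity near the bottom and lateral faces of $D$ and satisfies $K\le C_n$ and $J\le C_nL^n$.*

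*Proof.* Let $D'=D\cup\big((-1,1)^{n-1}\times(-2,1)\big)$. Both $D$ and $D'$ are star-shaped about $(0,-1)$, with positive Lipschitz radial functions. The map $D\to D'$ that is linear on rays from this point is therefore bi-Lipschitz. It is the identity outside the cone over $[-1,1]^{n-1}\times\{0\}$, and it does not depend on $L$.

Follow it by the map which is the identity on $D$ and is given on $D'\setminus D$ by
$$(x',x_n)\mapsto\big(R(x_n)x',\,R(x_n)-1\big).$$
Here $R(0)=1$ and $R'=\kappa\min(R^2,L)$, with
$$\kappa=\int_1^L\frac{dR}{\min(R^2,L)}=2(1-L^{-1/2})\in[1,2].$$
Then $R(1)=L$, and $R\le R'\le2\min(R^2,L)$ on $[0,1]$. For this second map, $J=R^{n-1}R'\le2L^n$, and the differential has norm at most $C_nR'$. Thus $K\le C_nR'/R^{n-1}\le C_n$, because $n\ge3$. ∎

The function equal to $\min(y_n,1)$ on $\mathcal F_L$ and to zero elsewhere has energy at most $C$ and squared $L^2$ norm at least $cL^n$. After scaling by $\rho$, its Rayleigh quotient is at most $C\rho^{-2}L^{-n}$.

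**The construction.** Put $t_j=2^{-j}$. Suppose that for $j$ in a set $S\subset\{j_0,j_0+1,\dots\}$ we are given numbers $b_j$ and integers $M_j$ with
$$j^{-2}\le b_j\le\min(j,b(t_j)),\qquad1\le M_j\le j .$$
Define $\rho_j$ and $L_j$ by
$$M_j\rho_j^n|D|=t_{j+1},\qquad L_j^n=b_jt_j^{-2/n}.$$
We have $M_j\rho_jL_j\le j^2t_j^{(n-2)/n^2}$. So if $j_0=j_0(n)\ge4$ is large, then $L_j\ge4$ and $\sum_j2M_j\rho_jL_j<1$.

For each $j\in S$, place $M_j$ translates of $\rho_jD$ in the unit cube, with their tops in its top face. By the last inequality, they can be placed so that these boxes, together with their funnels $\rho_j\mathcal F_{L_j}$, have disjoint projections on the $x_1$-axis. Let $\varphi$ be the rescaled map of Lemma 5 on each box and the identity elsewhere. Then $\varphi$ is a locally bi-Lipschitz homeomorphism onto a bounded domain, and $K\le C_n$.

On the boxes of level $j$ we have $J\le Cf(t_j)$, and their total volume is $t_{j+1}$. Off the boxes, $J=1$. Hence $|\{J>Cf(t_k)\}|\le t_{k+1}$ for every $k\ge0$. This gives $J^*\le Cf$, so the image belongs to $\mathcal C(f)$.

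The funnels carry test functions with pairwise disjoint supports. At level $j$ there are $M_j$ of them, each with Rayleigh quotient at most
$$C\rho_j^{-2}L_j^{-n}\le CM_j^{2/n}/b_j.\tag{8}$$

**Necessity in (a)–(c).** Take $b_j=\min(j,b(t_j))$, $M_j=1$, and $S=\{j\ge j_0:b_j\ge j^{-2}\}$. Note that $b(t)\le2^{2/n}b(t_{j+1})$ on $[t_{j+1},t_j]$.

If $b$ is unbounded, then $\limsup b_j=\infty$. By (8), $N(\lambda)=\infty$ for every $\lambda>0$, so $\mu_1=0$.

If $b\not\to0$, then $\limsup b_j>0$. So $N(\lambda)=\infty$ for some $\lambda$. The spectrum is then not discrete, and $\sum\mu_k^{-q}=\infty$.

If $b\to0$ and $\int b^q\,dt/t=\infty$, then $\sum_{j\in S}b_j^q=\infty$. Arrange these $b_j$ as $b_{(0)}\ge b_{(1)}\ge\cdots$. By (8), $\mu_k\le C/b_{(k)}$, so $\sum_{k\ge1}\mu_k^{-q}=\infty$.

**Proof of (d).** Here $b(t_j)=(1+j\log2)^{-2/n}$, so we may take $b_j=j^{-2/n}$ for all $j\ge j_0$. Put $j_{m+1}=j_m^2$, and $M_j=\lceil j_m^2/j\rceil$ for $j_m\le j<j_{m+1}$. In this range $M_j\le j$ and $jM_j\le2j_m^2$. With $\lambda_m=C'j_m^{4/n}$ and $C'$ large, (8) gives
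$$N(\lambda_m)\ge\sum_{j_m\le j<j_m^2}\frac{j_m^2}{j}\ge j_m^2\log j_m\ge c\,\lambda_m^{n/2}\log\lambda_m.\qquad∎$$

## 4. Proof of Theorem 3

The notation of this section is independent of Sections 2 and 3. The spectrum of $H_g$ is discrete [GG, GPU]. For $t>0$ define
$$\psi(t)=1-\pi e^{-t}\cot(\pi e^{-t})=\sum_{j\ge1}\frac2{j^2e^{2t}-1}.\tag{9}$$
Differentiation gives
$$\psi'+\psi^2=\psi-\pi^2e^{-2t}.\tag{10}$$
For a function $\omega$ put $\mathcal R[\omega]=\gamma\omega-\omega'-\omega^2$. By (10),
$$\mathcal R[\psi]=\pi^2e^{-2t}+\sum_i\gamma_i\psi(t).\tag{11}$$

### 4.1. Reduction to a Riccati inequality

**Proposition 6.** *Let $\tau\ge0$, $k=\pi e^{-\tau}$, and*
$$W(t)=k^2e^{-2t}+\sum_i\gamma_i^2\,\psi(\gamma_it+\tau).$$
*Suppose that $\omega$ is locally Lipschitz on $(0,\infty)$, that $|\omega|\le C(1+1/t)$, and that $\mathcal R[\omega]\ge W$ a.e. Then $\mu_1(H_g)\ge k^2$. If $\mathcal R[\omega]>W$ a.e., then $\mu_1(H_g)>k^2$.*

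*Proof.* The slice $x_n=e^{-t}$ is a box with sides $\ell_i=e^{-\gamma_it}$. Write $\langle\cdot\rangle$ for the average over this slice, so that
$$\int_{H_g}f=\int_0^\infty\langle f\rangle\,e^{-\gamma t}dt.$$
Let $u\in H^1(H_g)$ be real with mean zero, and put $m(t)=\langle u\rangle$. Rescaling the slices to the unit cube shows that $m\in H^1(0,T)$ for every $T$, and that
$$-m'=e^{-t}\langle\partial_nu\rangle+\sum_{i<n}\gamma_i\alpha_i,\qquad\alpha_i=\langle x_i\partial_iu\rangle.\tag{12}$$

On almost every slice, expand $u$ in the orthonormal cosine basis. Let $c_{ij}$ be the coefficient of $\sqrt2\cos(\pi jx_i/\ell_i)$. The number $\alpha_i$ is the mean of $u$ over the face $x_i=\ell_i$ minus $m$. Thus $\alpha_i=\sqrt2\sum_{j\ge1}(-1)^jc_{ij}$.

Every nonconstant mode of the slice has eigenvalue at least $k^2$. Discard the modes that depend on more than one variable. By Cauchy–Schwarz and (9),
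$$k^{-2}\langle|\nabla_{x'}u|^2\rangle-\langle(u-m)^2\rangle\ge\sum_{i,j}\big(j^2e^{2(\gamma_it+\tau)}-1\big)c_{ij}^2\ge\sum_i\frac{\alpha_i^2}{\psi(\gamma_it+\tau)} .$$
Add $k^{-2}\langle|\partial_nu|^2\rangle\ge k^{-2}\langle\partial_nu\rangle^2$ and apply Cauchy–Schwarz to (12). This gives
$$k^{-2}\langle|\nabla u|^2\rangle-\langle u^2\rangle\ge\frac{m'^2}W-m^2.\tag{13}$$

Put $F(t)=\int_0^\infty m(t+s)e^{-\gamma s}ds$. Then $F(0)=0$ and $F'=\gamma F-m$. Also $m\in L^2(e^{-\gamma t}dt)$, and so $F\in L^2(e^{-\gamma t}dt)$ by Minkowski's inequality. Let
$$\Psi=e^{-\gamma t}\big(2mF+(\omega-\gamma)F^2\big).$$
Direct differentiation gives
$$e^{\gamma t}\Psi'=2m'F-m^2-\mathcal R[\omega]F^2-\big(m+(\omega-\gamma)F\big)^2\le\frac{m'^2}W-m^2-(\mathcal R[\omega]-W)F^2 .$$
As $t\to0$ we have $F=O(t)$, so $\Psi\to0$. Since $\Psi$ is integrable on $(1,\infty)$, it also tends to zero along a sequence $t\to\infty$. Integrating and using (13), we get
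$$k^{-2}\int_{H_g}|\nabla u|^2-\int_{H_g}u^2\ge\int_0^\infty(\mathcal R[\omega]-W)F^2e^{-\gamma t}dt\ge0 .$$
This proves $\mu_1\ge k^2$.

Suppose that $\mathcal R[\omega]>W$ a.e. and $\mu_1=k^2$. For a corresponding eigenfunction $u$ we get $F=0$, hence $m=0$. Since $\ell_i\le e^{-t}$, it follows that $\langle|\nabla u|^2\rangle\ge\pi^2e^{2t}\langle u^2\rangle$. This contradicts $\mu_1=k^2\le\pi^2$. ∎

For $H_1$, take $\tau=0$ and $\omega=\psi$. By (11), $\mu_1(H_1)\ge\pi^2$.

Conversely, the unit cube is, up to a null set, the union of $n$ copies of $H_1$ obtained by permuting coordinates. So the symmetric function $\sum_{i=1}^n\cos\pi x_i$ has mean zero and Rayleigh quotient $\pi^2$ on $H_1$. Hence $\mu_1(H_1)=\pi^2$.

### 4.2. Properties of ψ

Put $h(t)=t\psi(t)$, $h(0)=1$, and $P(x)=0.5-2.1x+1.25x^2$.

**Lemma 7.**

(i) *There is $t_*\in(0,1/7)$ such that $h\ge1$ on $[0,t_*]$ and $h$ is strictly decreasing on $[t_*,\infty)$.*

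(ii) *$t\,\psi(t+1/300)\le1$ for all $t>0$.*

(iii) *$h(t)\ge1-t$ for all $t\ge0$, and $h(x)-h(t)\le(x-t)P(x+t)$ for $0\le t\le x\le1/2$.*

*Proof.* Put $\chi=1/\psi$ and $p=\pi^2e^{-2t}\chi$. By the series (9), both functions increase strictly from the value 0 at $t=0$. By (10),
$$\chi'=1+\chi(p-1).$$
On $[0,1/7]$ we have $\pi^2e^{-2t}>7.4$, so
$$\chi'\ge1-\chi+7.4\chi^2>0.966 .$$
Hence $p(1/7)>7.4\cdot0.138>1$. Let $t_*<1/7$ be the point where $p=1$.

On $(0,t_*)$ we have $\chi'<1$, so $h=t/\chi\ge1$ there. On $[t_*,\infty)$ the function $\chi'$ is at least 1 and increasing. So $\chi<t\chi'$ there, which means $h'<0$. This proves (i).

The function $t-\chi(t)$ is largest at $t_*$, and
$$t_*-\chi(t_*)=\int_0^{t_*}(1-\chi')\,dt\le\frac1{0.966}\int_0^\infty(y-7.4y^2)_+dy=\frac1{0.966\cdot6\cdot7.4^2}<\frac1{300}.$$
So $\chi(t+1/300)\ge t$, which is (ii).

For (iii), write
$$h(x)=x\coth x-x+xS(x),\qquad S(x)=\sum_{j\ge2}\frac2{j^2e^{2x}-1}.$$
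This gives $h(x)\ge1-x$. The function $e^{2x}S(x)$ decreases from $S(0)=3/2$, so $S\le\frac32e^{-2x}$ and $S'\le-2S$. The partial fraction expansion of $x\coth x$ gives $(x\coth x)'\le2x/3$. On $[0,1/2]$, convexity gives $e^{-2x}\le1-\frac54x$. On that interval, therefore,
$$h'(x)\le-1+\tfrac23x+\tfrac32(1-2x)(1-\tfrac54x)\le0.5-4.2x+3.75x^2 .$$
Integrate from $t$ to $x$ and use $x^2+xt+t^2\le(x+t)^2$. ∎

### 4.3. Proof of (a)

Take $\tau=1/300$. For $x\ge t>0$, Lemma 7(i), (ii) and the monotonicity of $\psi$ give
$$x\,\psi(x+\tau)\le\min(1,h(x))\le h(t).$$
With $x=\gamma_it$, this says $\gamma_i\psi(\gamma_it+\tau)\le\psi(t)$. Hence $W\le\mathcal R[\psi]$ by (11). Proposition 6 now gives
$$\mu_1(H_g)\ge\pi^2e^{-1/150}>\tfrac{149}{150}\pi^2>9.8.\qquad∎$$

### 4.4. Proof of (b)

Let $n=3$, $\gamma_1\ge\gamma_2$ and $\gamma_1>1$. For $n=2$, omit all terms with $i=2$. Take $\tau=0$. Then $W=\mathcal R[\psi]+U$, where
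$$U(t)=t^{-1}\sum_i\gamma_i\big(h(\gamma_it)-h(t)\big).$$
Also $\mathcal R[\psi-z]=\mathcal R[\psi]+\Lambda z$, where
$$\Lambda z=z'+(2\psi-\gamma-z)z.$$
By Proposition 6, it suffices to find a bounded Lipschitz function $z$ with $\Lambda z>U$ a.e. Put
$$b=\gamma_1+1,\qquad A_i=\gamma_i(\gamma_i-1),\qquad A=A_1+A_2,\qquad z(t)=\frac A6\,t\,(1-2bt)_+ .$$

**The range $t>1/(2b)$.** Here $z=0$, so we must show $U<0$. For $t\ge t_*$ this follows from Lemma 7(i).

Let $t<t_*$ and put $x_i=\gamma_it$. Since $h(t)\ge1$,
$$t^2U\le\sum_ix_i(h(x_i)-1).$$
By Lemma 7(i) and (iii),
$$x(h(x)-1)\le0.35^2P(0.35)<-0.01\qquad(x\ge0.35),$$
$$x(h(x)-1)\le x^2P(x)\le x^2\big(\tfrac12-\tfrac32x\big)\le\tfrac2{243}<0.01\qquad(0\le x\le0.35).$$
Since $x_1=bt-t>\frac12-\frac17>0.35$, we obtain $U<0$.

**The range $0<t<1/(2b)$.** Put $x=bt\in(0,1/2)$. We have
$$\psi\ge\frac1t-1,\qquad0\le z\le\frac A{48b}\le\frac b{24},\qquad\gamma+2\le2b+1\le\frac52b .$$
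Therefore
$$\Lambda z\ge z'+\frac{2z}t-3bz=A\Big(\frac12-\frac{11}6x+x^2\Big).$$
Put $\rho=(\gamma_2+1)/b\in(0,1]$. Lemma 7(iii) gives $U\le A_1P(x)+A_2P(\rho x)$. Consequently
$$\frac{\Lambda z-U}x\ge A_1E(1,x)+A_2E(\rho,x),\qquad E(\rho,x)=2.1\rho-\frac{11}6+(1-1.25\rho^2)x .$$

The function $y(y-1)/(y+1)^2$ increases for $y\ge1$, so $0\le A_2\le\rho^2A_1$. It therefore suffices to prove
$$E(1,x)>\max\{0,\,-\rho^2E(\rho,x)\}.$$
As $E$ is affine in $x$, we need only check the two endpoints.

At $x=0$ we have $E(1,0)=4/15$, while
$$-\rho^2E(\rho,0)=\rho^2\Big(\frac{11}6-2.1\rho\Big)\le\frac4{27}\cdot\frac{(11/6)^3}{2.1^2}<0.21 .$$
At $x=1/2$ we have $E(1,\frac12)=17/120>0.14$, while
$$-\rho^2E(\rho,\tfrac12)=\frac43\rho^2(1-\rho)^2+\frac{17}{30}\rho^3\Big(1-\frac54\rho\Big)\le\frac1{12}+\frac{17}{30}\cdot\frac{27}{500}<0.12 .$$

Thus $\Lambda z>U$ a.e., and $\mu_1(H_g)>\pi^2$. ∎

### 4.5. Proof of (c)

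Put $M=n-1$, and give $H_g$ the uniform probability measure. Then $X=-\Gamma\log x_n$ is exponentially distributed with rate $\nu=M+1/\Gamma$. Given $X$, the coordinates $x_1,\dots,x_M$ are independent and uniform on $(0,\ell)$, where $\ell=e^{-X}$.

Let $u=\sum_{i\le M}\cos\pi x_i$ and $\sigma=\sin(\pi\ell)/(\pi\ell)$. Conditioning on $X$ gives
$$\operatorname{Var}u-\pi^{-2}\,\mathbb E|\nabla u|^2=M\,\mathbb E\big[\sigma\cos\pi\ell-\sigma^2\big]+M^2\operatorname{Var}\sigma .\tag{14}$$
Uniformly for $X\ge0$, we have $\sigma=X+X^2/2+O(X^3)$ and $\cos\pi\ell=-1+O(X^2)$. Since $\mathbb EX^j=j!\,\nu^{-j}$,
$$\mathbb E[\sigma\cos\pi\ell-\sigma^2]=-\nu^{-1}-3\nu^{-2}+O(\nu^{-3}),\qquad\operatorname{Var}\sigma=\nu^{-2}+4\nu^{-3}+O(\nu^{-4}).$$
So the right side of (14) equals $(1-1/\Gamma)/M+O(M^{-2})$. This is positive for large $M$, and then $\mu_1(H_g)\le\mathbb E|\nabla u|^2/\operatorname{Var}u<\pi^2$. ∎
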